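# Dynamics of trapped interacting vortices in oscillating Bose–Einstein condensates: Role of shape degrees of freedom

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive from the two-dimensional Gross–Pitaevskii equation the motion of any number of interacting vortices near the centre of a strongly repulsive condensate whose width, ellipticity and orientation oscillate with arbitrary amplitude. The harmonic trap may be anisotropic and time dependent. No variational approximation is made. We prove that, in the strong-coupling limit, each vortex moves with the scaling flow of the cloud plus the Kirchhoff velocity of the other vortices. Breathing alone therefore cannot make a vortex pair chaotic. Quadrupole oscillations can. For a cloud oscillating freely in a static isotropic trap, we prove that two equal vortices have transverse homoclinic orbits, and that every finite itinerary of the resulting horseshoe is followed by solutions of the Gross–Pitaevskii equation.

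## 1. Introduction

Small vortex clusters have been observed in trapped Bose–Einstein condensates [2,3], and are usually modelled as point vortices in a cloud at rest. Nakamura, Babajanov, Matrasulov, Kobayashi and Muruganandam [1] let the cloud breathe. From a two-vortex trial function they obtained equations coupling the cores to the width. Integrating these numerically, they found chaos, which they attributed to the breathing.

Rigorous derivations of vortex motion from the Gross–Pitaevskii equation (GPE) concern a background at rest. The uniform case is treated in [4,5], and with corrections due to radiation in [6]. Interacting vortices in a weakly inhomogeneous background are treated in [7]. For a trapped Thomas–Fermi cloud, Jerrard and Smets [8] derived the precession law, in a regime where the vortices do not interact. Vortex-free oscillations are described by scaling transformations [9,10], which are exact symmetries in the isotropic two-dimensional case [11]. Combining that symmetry with a static result can only add breathing. A change of shape is not a symmetry: it shears the cores, makes them radiate sound, and deforms the edge of the cloud.

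In this paper we prove the law of motion for all these oscillations together. To our knowledge it is the first derivation from the GPE of vortex dynamics in a trapped cloud of changing shape. We then identify an oscillation that does cause two-vortex chaos. Point vortices in an imposed periodic strain are known to behave chaotically [12,13]. Here the strain is generated by the condensate itself.

Section 2 states and proves the law of motion. Section 3 treats two vortices, and section 4 concludes. The appendices contain the longer estimates.

## 2. Dynamics of interacting vortices coupled with width and shape

### 2.1. Equation of motion

In the units of [1], the GPE is

$$i\partial_t\Phi=\left[-\nabla^2+\mathbf r\cdot K(t)\mathbf r+g|\Phi|^2\right]\Phi ,\tag{1}$$

where $K(t)$ is any smooth real symmetric matrix. The trap of [1] is $K=I$. We describe the cloud by a $2\times2$ matrix solving the scaling equation

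$$\ddot\Lambda=-4K\Lambda+\frac{4\Lambda^{-T}}{\det\Lambda},\qquad\det\Lambda(0)=1,\tag{2}$$

with $S=\dot\Lambda\Lambda^{-1}$ initially symmetric. It stays symmetric because $\Lambda^T\dot\Lambda-\dot\Lambda^T\Lambda$ is conserved. The solution is global because $\frac12|\dot\Lambda|^2+2|\Lambda|^2+4/\det\Lambda$ grows at most exponentially. The width is $\lambda=\sqrt{\det\Lambda}$ and the shape is $P=\Lambda/\lambda$.

Let $\Phi_g>0$ be the normalised ground state in the potential $|\Lambda(0)^{-1}\mathbf r|^2$. Its chemical potential $\mu$ tends to infinity with $g$. Let $U_{\pm1}$ be the radial vortices of $\nabla^2U=(|U|^2-1)U$. For charges $n_k=\pm1$ we take

$$\Phi(0,\mathbf r)=e^{i\mathbf r\cdot S(0)\mathbf r/4}\,\Phi_g(\mathbf r)\prod_{k=1}^NU_{n_k}\!\big(\sqrt\mu\,(\mathbf r-\mathbf r_k(0))\big).\tag{3}$$

The norm of (3) is $1-o(1)$, and normalising it merely rescales $g$. The solution is global, smooth and rapidly decreasing [14].

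We write $z^\perp=(-z_2,z_1)$. The $W^{-1,1}$ norm on a disc is the supremum over test functions that vanish on its boundary and have $|\nabla\varphi|\le1$.

**Theorem 1.** *Let $\mathbf r_k(t)$ be a collision-free solution on $[0,T]$ of*

$$\dot{\mathbf r}_k=\dot\Lambda\Lambda^{-1}\mathbf r_k+2\sum_{j\ne k}n_j\frac{(\mathbf r_k-\mathbf r_j)^\perp}{|\mathbf r_k-\mathbf r_j|^2}.\tag{4}$$

*As $g\to\infty$, the solution of (1), (3) satisfies*

$$\frac{g\lambda^2}{\mu}\,\mathrm{curl}\,\mathrm{Im}(\bar\Phi\nabla\Phi)\to2\pi\sum_kn_k\delta_{\mathbf r_k(t)}$$

*in $W^{-1,1}$ of every disc, uniformly on $[0,T]$.*

Equation (4) compares with [1] as follows.

1) For $\Lambda=\lambda I$, the first term is the width coupling of [1]. In general it also contains a strain.

2) Distances are of the order of the oscillator length. This is the regime of [1], between the healing length and the cloud radius.

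3) The charge-independent $r_{ij}^{-4}$ potential of [1] has a coefficient independent of $g$, yet it is absent from the true limit.

4) Precession, with frequency of order $g^{-1/2}\ln g$, does not appear on fixed time intervals.

### 2.2. Comoving frame and modulated energy

Put $\varepsilon=1/\mu$, $d\tau=dt/\lambda^2$, $z=\mathbf r/\lambda$, $x=\sqrt\varepsilon z$ and $y=P^{-1}x$. A prime on a function of time denotes $d/d\tau$. The matrix $B=P'P^{-1}$ is symmetric and traceless. By (2), the substitution

$$\Phi=(g\varepsilon)^{-1/2}\lambda^{-1}e^{i\mathbf r\cdot S\mathbf r/4-i\tau/\varepsilon}\psi$$

turns (1) exactly into

$$i\varepsilon\partial_B\psi=-\varepsilon^2\nabla_x^2\psi+(|y|^2-1+|\psi|^2)\psi,\qquad\partial_B=\partial_\tau+Bx\cdot\nabla_x .\tag{5}$$

The cloud is now the disc $|y|<1$. The points $b_k=\mathbf r_k/\lambda$ obey

$$b_k'=Bb_k+\mathcal V_k(b),\tag{6}$$

where $\mathcal V_k$ is the interaction term in (4).

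We measure $\psi$ against a reference density $\rho>0$ and a real vector field $A$. This combines the density splitting of [15] with a modulated energy as in [16]. In the variable $x$, set

$$D=\nabla-\frac{\nabla\rho}{2\rho}-iA,\qquad q=|\psi|^2-\rho,\qquad E=\int\Big(|D\psi|^2+\frac{q^2}{2\varepsilon^2}\Big)dx .$$

With $v=Bx+2\varepsilon A$, the residuals of the reference state are

$$W=|y|^2-1+\rho-\varepsilon^2\frac{\nabla^2\sqrt\rho}{\sqrt\rho},\qquad R=\frac{\partial_\tau\rho+\mathrm{div}(\rho v)}\rho,\qquad F=\partial_\tau A+v\cdot\nabla A+BA+\frac{\nabla W}\varepsilon .$$

Then

$$E'=-\int\Big[2\,\partial_jv_l\,\mathrm{Re}(D_j\psi\overline{D_l\psi})+\frac{q^2\,\mathrm{div}\,v}{2\varepsilon^2}+2F\cdot\mathrm{Im}(\bar\psi D\psi)+\nabla R\cdot\mathrm{Re}(\bar\psi D\psi)+\frac{\rho Rq}{\varepsilon^2}\Big]dx.\tag{7}$$

To see this, let $u=\psi/\sqrt\rho$, $\nabla^A=\nabla-iA$ and $\mathcal D=\partial_\tau+v\cdot\nabla$. Equation (5) reads

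$$i\varepsilon\Big[\mathcal D+i\Big(\frac W\varepsilon-\varepsilon|A|^2\Big)+\frac R2\Big]u=\frac{\varepsilon^2}\rho\frac{\delta E}{\delta\bar u}.$$

The right side does not change $E$. The remaining terms give (7), by $\mathcal D\rho=\rho(R-\mathrm{div}\,v)$ and $[\mathcal D,\nabla^A_j]=-\partial_jv_l\nabla^A_l-i(\mathcal DA_j+A_l\partial_jv_l)$.

Choose $\kappa>0$ with $|b_j-b_k|\ge10\kappa$ throughout the time interval, and let $L$ be large. Constants $C$ and $O(\cdot)$ are independent of $L$ and $\varepsilon$, unless marked with a subscript $L$. We take $\varepsilon\to0$ at fixed $L$, so $o(1)$ terms may be absorbed into $O(1/L)$.

Let $\chi$ be smooth and nondecreasing, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. With $n=\sum n_k$, define in the variable $z$

$$w_L=n\chi(|z|/L)\frac{z^\perp}{|z|^2},\qquad\omega_L=\mathrm{curl}\,w_L,\qquad j=\mathrm{Im}(\bar\psi\nabla\psi),\qquad J=\tfrac12\mathrm{curl}\,j .$$

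Let $\mathsf T=\mathrm{Re}(\nabla\psi\otimes\nabla\bar\psi)$, and let $\mathsf T^w$ be the same tensor formed with $\nabla-iw_L$. Let $E_m$ be the part of $E$ in $|z|\ge mL$.

**Lemma.** *There is a reference state with the following properties. On bounded sets of $z$, and in that variable, $\rho=1+O_L(\varepsilon)$ and $D=\nabla-iw_L+O_L(\sqrt\varepsilon)$. While $E=O(|\ln\varepsilon|)$,*

$$E'=-2\int_{|z|\le2L}\big[B:\mathsf T^w+\omega_L(Bz)^\perp\cdot(j-w_L)\big]dz+O\Big(E_2+\frac{1+E_1}L\Big).\tag{8}$$

The state is constructed in appendices A and B. It accounts for the edge of the cloud and for the sound radiated by the cluster.

### 2.3. Proof of Theorem 1

We work in the variable $z$ and write $\mathbb B_R(a)$ for discs. Put $e_\varepsilon(\psi)=|\nabla\psi|^2+(|\psi|^2-1)^2/2\varepsilon$. We use two known facts.

**(a)** [17,18] If $\int_{\mathbb B}e_\varepsilon\le\pi N|\ln\varepsilon|(1+o(1))$, then a subsequence of $J$ converges in $W^{-1,1}(\mathbb B)$ to $\pi\sum d_i\delta_{a_i}$, with integers $d_i$ and $\sum|d_i|\le N$.

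**(b)** [18,19] If $J\to\pm\pi\delta_a$ in $W^{-1,1}(\mathbb B_\kappa(a))$, then

$$\int_{\mathbb B_\kappa(a)}e_\varepsilon\ge2\pi\ln(\kappa/\sqrt\varepsilon)+\gamma-o(1).$$

The constant $\gamma$ is such that equality holds for $U_{\pm1}((z-a)/\sqrt\varepsilon)$ [20].

We also use the vorticity identity that follows from (5). For smooth compactly supported $\varphi$,

$$\frac d{d\tau}\int\varphi J=\int(\partial_B\varphi)J-\int\nabla\nabla^\perp\varphi:\mathsf T+\frac12\int(|\psi|^2-1)\nabla^\perp\varphi\cdot\nabla|P^{-1}z|^2 .\tag{9}$$

Its last term is $o(1)$ whenever $E=O(|\ln\varepsilon|)$. The general strategy of tracking positions together with the excess energy is that of [4].

**Step 1: localisation.** Write $w_L=\nabla^\perp\Gamma_L$, with $\Gamma_L$ radial and equal to $n\ln|z|$ for $|z|\ge2L$. Set

$$\mathcal W(\xi)=-2\pi\sum_{j\ne k}n_jn_k\ln|\xi_j-\xi_k|,$$

$$C_\varepsilon=N(\pi|\ln\varepsilon|+\gamma)+2\pi n\Gamma_L(0)+\int(n\ln|z|-\Gamma_L)\omega_L .$$

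Let $[0,\tau_\varepsilon]$ be the largest part of the given time interval on which

$$E\le C_\varepsilon+\mathcal W(b)+1,\qquad\Big\|J-\pi\sum n_k\delta_{b_k}\Big\|_{W^{-1,1}(\mathbb B_L)}\le\kappa.\tag{10}$$

Appendix B shows that initially $E\le C_\varepsilon+\mathcal W(b)+O(1/L)$, and that the second quantity is $o(1)$.

Take a cutoff $\chi_0$ equal to $1$ on $\mathbb B_{2\kappa}$ and supported in $\mathbb B_{3\kappa}$. Define the actual positions by

$$\xi_k=b_k+\frac{n_k}\pi\int(z-b_k)\chi_0(z-b_k)J .$$

Fact (a) applies along any sequence of times in $[0,\tau_\varepsilon]$. Testing (10) with $(\kappa-|z-b_k|)_+$ shows that the limit has a vortex of sign $n_k$ near each $b_k$. This exhausts the allowance $N$. Hence, uniformly on $[0,\tau_\varepsilon]$,

$$J-\pi\sum n_k\delta_{\xi_k}\to0\ \text{ in }W^{-1,1}\text{ of every disc},\qquad|\xi_k-b_k|\le\kappa/2.\tag{11}$$

**Step 2: excess energy.** Put

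$$\Gamma=\sum n_k\ln\max(|z-\xi_k|,\kappa)-\Gamma_L,\qquad G=\nabla^\perp\big[(1-\chi(|z|/2L))\Gamma\big].$$

For $|z|\ge2L$ we have $\Gamma=O(|z|^{-1})$ and $\nabla\Gamma=O(|z|^{-2})$. Let $\mathcal E\ge0$ be the energy $E$ with $D$ replaced by $D-iG$, integrated outside the discs $\mathbb B_\kappa(\xi_k)$. We expand

$$|D\psi|^2=|(D-iG)\psi|^2+2G\cdot\mathrm{Im}(\bar\psi D\psi)-|G|^2|\psi|^2.$$

Let $m=2\pi\sum n_k\delta_{\xi_k}-\omega_L$. By (11), the middle term integrates to $-2\int\Gamma\,dm+o(1)$. By the mean value property, $\int|G|^2=-\int\Gamma\,dm+O(L^{-2})$. Inside $\mathbb B_\kappa(\xi_k)$, $G$ is the gradient of a smooth function $h_k$. Evaluating $\int\Gamma\,dm$ gives

$$e:=E-C_\varepsilon-\mathcal W(\xi)=\mathcal E+\sum_k\Big[\int_{\mathbb B_\kappa(\xi_k)}e_\varepsilon(\psi e^{-ih_k})-2\pi\ln\frac\kappa{\sqrt\varepsilon}-\gamma\Big]+O(1/L).\tag{12}$$

Multiplication by $e^{-ih_k}$ does not change the limit of $J$, so (b) applies. Together with (10), this yields

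$$\mathcal E\le e+C/L\le C,\qquad E_1\le C,\qquad E_2\le2\mathcal E+C/L.\tag{13}$$

Now (9) shows that the $\xi_k$ are Lipschitz uniformly in $\varepsilon$, since the second derivatives of their test functions vanish near the cores. Passing to a subsequence, we may assume that $\tau_\varepsilon$ converges and that $\xi$ converges uniformly.

**Step 3: the current.** Let $j_\xi=\sum n_k(z-\xi_k)^\perp/|z-\xi_k|^2$. We claim that $j-j_\xi\to0$ as a space-time distribution.

Write a test field as $X=\nabla p_1+\nabla^\perp p_2$, where $\nabla^lp_i=O(|z|^{-1-l})$. Cut off $p_1$ and $p_2$ in $R\le|z|\le2R$.

- The $p_2$ part tends to zero by (11).
- The $p_1$ part tends to zero because $\mathrm{div}\,j_\xi=0$, $2\,\mathrm{div}\,j=-\partial_B(|\psi|^2-1)$, and $|\psi|^2\to1$ in $L^2_{\rm loc}$.
- The remaining field is $O(R^{-2})$ and supported in the annulus. By (13) it contributes $O(1/R)+o(1)$.

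Letting $R\to\infty$ proves the claim.

On $\mathbb B_{2L}\setminus\bigcup\mathbb B_\kappa(\xi_k)$, the field $Y=\nabla\psi-ij_\xi\psi$ satisfies $\|Y\|_2^2\le\mathcal E+o(1)$. Thus $\mathrm{Im}(\bar\psi Y)$ is bounded in $L^{4/3}$, and by the claim it tends weakly to zero in space-time. Moreover,

$$\mathsf T=|\psi|^2j_\xi\otimes j_\xi+2\,\mathrm{sym}\big(j_\xi\otimes\mathrm{Im}(\bar\psi Y)\big)+\mathrm{Re}(Y\otimes\bar Y),$$

and similarly for $\mathsf T^w$. In the time integrals below, over this region, we may therefore replace $j$, $\mathsf T$ and $\mathsf T^w$ by $j_\xi$, $j_\xi\otimes j_\xi$ and $(j_\xi-w_L)^{\otimes2}$. The error is $C\int_0^\tau\mathcal E+o(1)$, uniformly in $\tau$.

**Step 4: positions.** If $\varphi$ is affine near each $\xi_k$, integration by parts outside small circles gives

$$-\int\nabla\nabla^\perp\varphi:j_\xi\otimes j_\xi=\pi\sum_kn_k\nabla\varphi(\xi_k)\cdot\mathcal V_k(\xi).$$

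Use in (9) the test functions that define $\xi_k$, and compare with (6). We obtain

$$|\xi-b|(\tau)\le C\int_0^\tau(|\xi-b|+\mathcal E)+o(1).\tag{14}$$

**Step 5: work done by the strain.** The term $B:\mathsf T^w$ in (8) involves the cores, where we have no fine control. We cancel it by means of (9).

Let $Q(z,\tau)$ be the quadratic form with $\nabla^\perp Q=Bz$. Take $\varphi=(1-\chi(|z|/L))Q$, so that $|\nabla^2\varphi|\le C$. In $(E-2\int\varphi J)'$ the stress terms cancel exactly for $|z|\le L$. Besides $-2\int(\partial_B\varphi)J$ and the error in (8), there remains

$$-2\int_{L\le|z|\le2L}\big[B:\mathsf T^w-\nabla\nabla^\perp\varphi:\mathsf T+\omega_L(Bz)^\perp\cdot(j-w_L)\big].$$

Apply step 3, and then replace $j_\xi$ by $nz^\perp/|z|^2$. The second replacement costs $O(1/L)$. The resulting integral is a rotation-invariant linear function of the traceless symmetric matrix $B$, so it vanishes.

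Define $\mathcal H(\xi,\tau)=\mathcal W(\xi)-2\pi\sum n_kQ(\xi_k,\tau)$. Since $Bz\cdot\nabla Q=0$, (11) and (13) give

$$\big[\mathcal H(\xi,\cdot)+e\big]_0^\tau=\int_0^\tau\partial_\tau\mathcal H(\xi,\cdot)+O\Big(\int_0^\tau\mathcal E+\frac1L\Big).$$

Now $\mathcal H$ is the Hamiltonian of (6), since $2\pi n_kb_k'=-\nabla_k^\perp\mathcal H$. Hence $b$ satisfies the same identity with no excess and no error. Subtracting, and using $e(0)\le C/L$,

$$e(\tau)\le C|\xi-b|(\tau)+C\int_0^\tau(|\xi-b|+\mathcal E)+C/L.\tag{15}$$

Gronwall's inequality applied to (13)–(15) bounds $|\xi-b|$, $\mathcal E$ and $e$ by $C/L$. For large $L$, both inequalities in (10) are then strict at $\tau_\varepsilon$. So $[0,\tau_\varepsilon]$ is the whole interval. Letting $L\to\infty$ gives $\xi\to b$ uniformly.

Finally, the quadratic phase in $\Phi$ adds only $\frac12\mathrm{curl}[(|\psi|^2-1)S\mathbf r]$ to the vorticity, and this tends to zero. Thus (11) proves the theorem. ∎

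## 3. Two vortices in an oscillating cloud

### 3.1. Absence of chaos under breathing

Suppose that $K$ and $\Lambda$ are multiples of $I$. Then $B=0$, and (5) does not contain the breathing at all. This is the symmetry of [11], and it holds at every $g$. Theorem 1 reduces to Kirchhoff's equations for the $b_k$. For two vortices, $|\mathbf r_1-\mathbf r_2|/\lambda$ is constant, whatever the breathing amplitude.

The breathing-induced chaos reported in [1] is therefore a property of the reduced model. In its Hamiltonian, written in scaled coordinates, every vortex term is proportional to the inverse square of the width except the $r_{ij}^{-4}$ term. Without that term, the coefficient of the inverse square is an additional constant of motion.

### 3.2. Chaos under quadrupole oscillations

Now let $K=I$. The traceless part of (2) says that $B'$ is four times the traceless part of $P^{-T}P^{-1}$. Thus the shape evolves in $\tau$ independently of the width. Also $\lambda$ is bounded, so $\tau\to\infty$ with $t$.

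Let the cloud have semi-axes proportional to $e^{\pm\alpha}$, with the major axis at angle $\vartheta$. In complex notation $Bz=\beta\bar z$, where $\beta=e^{2i\vartheta}(\alpha'+is)$ and $s=\vartheta'\tanh2\alpha$. The shape equation is $\beta'=-4e^{2i\vartheta}\sinh2\alpha$. For a constant $c$, it gives

$$s=\frac c{\sinh2\alpha},\qquad\alpha''=\frac{2c^2\cosh2\alpha}{\sinh^32\alpha}-4\sinh2\alpha.\tag{16}$$

Fix $\alpha_0>0$ and put $a=\tanh2\alpha_0$. Choose $c>0$ so that $\alpha_0$ is an equilibrium. It describes a rotating ellipse, as in [21], with $\vartheta'=\Omega=\sqrt{2\cosh2\alpha_0}$ and $s=a\Omega$.

Starting instead from $\alpha=\alpha_0+\delta$, $\alpha'=0$ gives a periodic nutation. Its frequency tends to $\nu=2\Omega\sqrt{4-a^2}$ as $\delta\to0$. For small $\alpha_0$ this motion is a superposition of the two counter-rotating quadrupole modes. The initial breathing velocity $\dot\lambda(0)$ is arbitrary.

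**Theorem 2.** *Let $n_1=n_2=1$. There is a set of exceptional $\alpha_0$, with no accumulation point in $(0,\infty]$, outside which the following holds for all sufficiently small $\delta\ne0$.*

*(i) The period map for the relative position of the unlabelled pair, in the frame of the ellipse, has a transverse homoclinic orbit.*

*(ii) There are $d_-<d_+$ and times $t_1<t_2<\cdots$ with this property. For every finite sequence of signs, there are initial positions in (3) for which the vorticity of the GPE solution concentrates, as $g\to\infty$, at two points. Their distance at time $t_m$ exceeds $\lambda(t_m)d_+$ if the $m$th sign is $+$, and is below $\lambda(t_m)d_-$ if it is $-$.*

*Proof.* Write $b_1-b_2=e^{i\vartheta}(X_1+iX_2)$. Equation (6) becomes $X'=\nabla^\perp H$, with

$$H=2\ln|X|^2-\tfrac12(\vartheta'+s)|X|^2+sX_1^2-\alpha'X_1X_2 .$$

Since $|X|'\ge-|\beta||X|$, collisions never occur. We identify $X$ with $-X$.

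For $\delta=0$ there is a saddle at $X_1=0$, $|X|^2=u_0:=4/[\Omega(1+a)]$. Put $\varrho=|X|^2/u_0$ and $f=\varrho-1-\ln\varrho$. On the saddle's level set, $sX_1^2=2f$ and $u_0\varrho'=4sX_1X_2$. In the time $\varsigma=2\Omega(1+a)\tau$, this gives

$$\Big(\frac{d\varrho}{d\varsigma}\Big)^2=f\Big(\frac{2a}{1+a}\varrho-f\Big).\tag{17}$$

The branch $\varrho<1$ is a homoclinic loop. We parametrise it so that $\varrho$ is even in $\varsigma$.

By (16), at $\alpha_0$ we have $ds/d\alpha=-2\Omega$ and $d\vartheta'/d\alpha=\Omega(2a-4/a)$. Insert $\alpha=\alpha_0+\delta\cos\nu(\tau+\tau_0)$. On the loop, the first-order perturbation of $H$, minus its value at the saddle, is

$$\Big[\frac{4+8/a-4a}{1+a}(\varrho-1)-\frac4af\Big]\cos\nu(\tau+\tau_0)+\frac{\nu u_0}{4a\Omega}\,\varrho'\sin\nu(\tau+\tau_0).$$

The Melnikov potential is the integral of this expression over $\tau$. After an integration by parts, it is a nonzero multiple of $M(a)\cos\nu\tau_0$, where

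$$M(a)=\int_0^\infty\Big[\frac{2-a}{1+a}(\varrho-1)+f\Big]\cos\Big(\frac{\sqrt{4-a^2}}{1+a}\,\varsigma\Big)d\varsigma.\tag{18}$$

For $0<a\le1$, the loop of (17) has a simple turning point and a hyperbolic endpoint. It therefore depends analytically on $a$, with locally uniform exponential decay. So $M$ is analytic on $(0,1]$, including at $a=1$.

Appendix C proves that $M(1)>0$. Hence the zeros of $M$ can accumulate only at $a=0$. Away from these zeros, Melnikov's theorem [22] gives (i).

Choose a transverse homoclinic point away from the saddle, so that its $|X|$ is strictly smaller than that of the fixed point. By the Smale–Birkhoff theorem [22], some iterate of the period map has orbits visiting small neighbourhoods of these two points in any prescribed order. Applying Theorem 1 to a finite part of such an orbit gives (ii). ∎

## 4. Conclusion

We have replaced the variational two-vortex, one-width model of [1] by a law proved from the GPE. It holds for any number of unit vortices and for scaling oscillations of any amplitude, in any smoothly varying harmonic trap. Breathing only dilates the trajectories and changes their clock. Free quadrupole oscillations make two vortices chaotic, even in a static isotropic trap.

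The results concern vortices near the centre, on fixed time intervals, as $g\to\infty$. We have not obtained a rate of convergence, nor reached the longer time scale of precession.

## Appendix A. The edge of the cloud

The static edge is described by Painlevé II [23,24]. We need a moving version that satisfies the continuity equation exactly.

Let $Q_0>0$ be the decreasing Hastings–McLeod solution of $Q_0''=(s+Q_0^2)Q_0$ [25]. Set

$$p=Q_0^2,\qquad\beta_0=-\frac{Q_0'}{Q_0},\qquad\mathcal N=\int_s^\infty p=Q_0'^2-sp-\frac{p^2}2,\qquad\mathcal X=\frac{2\mathcal N+sp}p=s+p+2\beta_0' .$$

The standard expansions, which may be differentiated, give the following.

- As $s\to-\infty$: $s+p$ and $\mathcal X$ are $O(s^{-2})$, while $\beta_0$ and $\mathcal N-s^2/2$ are $O(|s|^{-1})$.
- As $s\to+\infty$: $p$ decays exponentially, $\beta_0\sim\sqrt s$ and $\mathcal X\sim s$.

Use polar coordinates in $y$, with $r=|y|$ and $\ell=\varepsilon^{2/3}$. Let $V(r)$ be smooth, with $V'>0$ for $r>0$, equal to $r^2-1$ for $r\le2$ and to $r^{4/3}$ for $r\ge3$. The local thickness $l=(4\varepsilon^2|\nabla_xr|^2)^{1/3}$ depends only on angle and time. With $s=V/l$, define

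$$\mathcal M=\frac{V^2}2+\chi(4r)\Big[l^2\mathcal N(s)-\frac{V^2}2\Big],\qquad\rho_*=-\frac{\partial_r\mathcal M}{2r},\qquad v_*=\frac{\partial_B\mathcal M}{2r\rho_*}\,\frac{Py}r .$$

Since $\partial_B$ is the time derivative at fixed $y$, we have exactly $\partial_B\rho_*+\mathrm{div}(\rho_*v_*)=0$.

Let $W_*$ be the residual $W$ of $\rho_*$. On compact subsets of $r<1$, the functions $\rho_*-(1-r^2)$, $v_*$ and $W_*$ are $O(\varepsilon^2)$ with all derivatives. Also $v_*=0$ for $r\le\frac14$.

For $r\ge\frac12$,

$$\rho_*=\frac{V'}{2r}\,l\,p(s),\qquad v_*=\frac{(\partial_Bl)\,\mathcal X(s)}{V'}\,\frac{Py}r .$$

On $\frac12\le r\le2$, we have $\varepsilon^2|\nabla s|^2=l(1+c_1V)$. The equation for $Q_0$ then cancels the leading part of $W_*$ and leaves

$$W_*=-c_1l^2s(s+p)+c_2l^2\beta_0+c_3\varepsilon^2,$$

where the $c_i$ are smooth and independent of $\varepsilon$. For $r\ge2$, the $k$th derivatives of $\varepsilon\ln\rho_*$ are $O(r^{2-k})$ for $k\ge1$.

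Put $h=\varepsilon^2/(\ell+1-r)^2$ for $r\le1$, and $h=\ell+r-1$ for $r\ge1$. The formulas above give

$$|\nabla v_*|\le C,\qquad|v_*|+|\partial_Bv_*|+|\nabla W_*|\le Ch,\qquad-\partial_r\ln\rho_*\ge\frac{r-1}{C\varepsilon}\quad(r\ge1).\tag{A.1}$$

They also give $|W_*|\le C\varepsilon^2/(\ell+1-r)$ for $r\le1$, and $|W_*|\le Ch^2$ for $r\ge1$.

Suppose that $\rho-\rho_*$ is $O_L(\varepsilon)$ and supported in a fixed compact subset of $r<1$. Let $E_{\rm out}$ be the part of $E$ in $r\ge\frac14$. We claim that, for any $\psi$ and $A$,

$$\varepsilon^{-2}\int_{r\ge1/4}h^2|\psi|^2\le CE_{\rm out}+o(1).\tag{A.2}$$

On $\frac14\le r\le1+\ell$, write $|\psi|^2=\rho+q$. Here $\rho\le C(\ell+(1-r)_+)$ and $\|q\|_2\le\varepsilon\sqrt{2E_{\rm out}}$. This region therefore contributes $O(\ell)(1+\sqrt{E_{\rm out}})$.

For the rest, let $I=\varepsilon^{-2}\int(r-1)_+^2|\psi|^2$. Integrate the identity

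$$\nabla|\psi|^2=|\psi|^2\nabla\ln\rho+2\,\mathrm{Re}(\bar\psi D\psi)$$

against the field $(r-1)_+Py/(\varepsilon r)$. By (A.1),

$$I\le\frac C\varepsilon\int_{r>1}|\psi|^2+C\sqrt{IE_{\rm out}} .$$

Split the integral at $r=1+\varepsilon^{1/3}$ and use $\int_{r>1}\rho_*=O(\ell^2)$. The first term on the right is then at most $C(\varepsilon^{1/3}+\varepsilon^{1/6}\sqrt{E_{\rm out}}+\varepsilon^{1/3}I)$. This proves (A.2).

## Appendix B. Sound field and initial data

**Construction.** We work in the variable $x$, with polar angle $\theta$, and put $\rho_0=1-|y|^2$. The cluster emits sound through the source

$$S_0=n\big[2\nabla\rho_0\cdot\nabla\theta-\partial_B(Bx\cdot\nabla\theta)\big],$$

which is bounded and homogeneous of degree zero.

Approximate $S_0$ within $1/L$ in $L^2(|y|<1)$, uniformly in time, by a polynomial $S_1$ in $y$ with smooth coefficients. Solve

$$\partial_B^2\Theta-2\,\mathrm{div}(\rho_0\nabla\Theta)=S_1 .$$

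Take $\Theta(0)=0$, and take for $\partial_B\Theta(0)$ a polynomial within $1/L$ of $-nBx\cdot\nabla\theta$ in $L^2$. The spatial operator does not raise polynomial degree. So this is a finite system of linear ordinary differential equations, and $\Theta$ is a polynomial.

Let $w_0=n\chi(|x|/L\sqrt\varepsilon)\nabla\theta$, $\tilde w=w_0+\nabla\Theta$ and $\tilde\sigma=-Bx\cdot w_0-\partial_B\Theta$.

Choose a cutoff $0\le\zeta(|y|)\le1$, compactly supported in $|y|<1$ and equal to $1$ except in a strip of width at most $L^{-2}$. A logarithmic cutoff makes $\int\rho_0|\nabla\zeta|^2$ arbitrarily small. We may therefore require

$$\big\|\sqrt{\rho_0}\,(|\tilde\sigma|+|\tilde w|)\nabla\zeta\big\|_2\le1/L.$$

With $w=\zeta\tilde w$ and $\sigma=\zeta\tilde\sigma$, the reference state is

$$\rho=\rho_*+\varepsilon\sigma,\qquad A=\frac{v_*}{2\varepsilon}+w .$$

Its stated behaviour on bounded sets of $z$ is immediate.

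**Proof of (8).** We estimate the terms of (7).

*Velocity gradient.* We have $\nabla v=B+\nabla v_*+O(L^{-2})\mathbf 1_{|z|\ge L}+O_L(\varepsilon)$. The first two terms of (7) thus give the stress term of (8), with error $O(E_2+E_1/L^2)+o(1)$.

*Force.* The identity

$$\partial_Bw_0+Bw_0-\nabla(Bx\cdot w_0)=(\mathrm{curl}\,w_0)(Bx)^\perp$$

and its analogue for $\nabla\Theta$ give

$$F=(\mathrm{curl}\,w_0)(Bx)^\perp+F_*+F_1,\qquad F_1=\tilde\sigma\nabla\zeta+2\varepsilon w\cdot\nabla w+O_L(\sqrt\varepsilon).$$

Here $F_*$ is the residual of $(\rho_*,v_*/2\varepsilon)$. The last error term has compact support in the cloud, and follows from $|\nabla^k\sigma|\le C_L(|x|+\sqrt\varepsilon)^{-k}$.

The first term of $F$ gives the $\omega_L$ term in (8). By (A.1), $|F_*|\le Ch/\varepsilon$. By (A.2) it contributes $O(E_2)+o(1)$.

Next, $\|\sqrt\rho F_1\|_2\le C/L$ and $\|F_1\|_4^2=O_L(\varepsilon^{-1/2})$. Since $\|q\|_2=O(\varepsilon|\ln\varepsilon|^{1/2})$, it follows that $\|F_1\psi\|_2\le C/L$. On $|z|\le L$ we have $F_1=O_L(\sqrt\varepsilon)$. So $F_1$ contributes $O(\sqrt{E_1}/L)+o(1)$.

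*Continuity.* Since $\mathrm{div}\,w_0=0$,

$$\rho R/\varepsilon=\zeta(S_0-S_1)+2\rho_0\tilde w\cdot\nabla\zeta+o(1)\quad\text{in }L^2 .$$

Also $|R|\le C_L\varepsilon$ and $|\nabla R|\le C_L\sqrt\varepsilon$, and the mass of $\psi$ is bounded. The $\nabla R$ term is therefore $o(1)$. The last term of (7) is $o(1)$ on $|z|\le L$, and $O(\sqrt{E_1}/L)$ outside. This proves (8).

**Initial energy.** We have $\psi(0)=\eta\,\mathcal U$, where $\mathcal U$ is the product of vortices. The scaled ground state $\eta$ minimises $\int[\varepsilon^2|\nabla\eta|^2+(|y|^2-1)\eta^2+\eta^4/2]$.

Let $E_*$ be the energy $E$ of $\eta$ relative to $\rho=\rho_*$, $A=0$. Expanding the functional about $\sqrt{\rho_*}$ and using minimality gives

$$\varepsilon^2E_*\le\int|W_*|\,|\eta^2-\rho_*| .$$

On $r\le1+\sqrt\varepsilon$, appendix A gives $\|W_*\|_2=o(\varepsilon)$. Beyond that radius, both densities contribute less than any power of $\varepsilon$. For $\eta$, this follows from $\eta\le1$ and comparison with $\exp[-c_0\varepsilon^{-3/4}(r-1-\sqrt\varepsilon/2)]$, for a small $c_0>0$.

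Hence $E_*=o(1)$, and (A.2) gives $\|\eta v_*/\varepsilon\|_2=o(1)$. It follows also that $j-j_b\to0$ in $L^1_{\rm loc}(dz)$. This is the required initial convergence of $J$.

Now evaluate (12) with centres $b_k(0)$. The norms $\|\nabla|\mathcal U|^2\|_2$ and $\varepsilon\|\nabla\mathcal U\|_4^2$ are bounded. So $\eta$ may be replaced by $1$ in the core energies, and each bracket in (12) is $o(1)$.

Outside the cores, $\nabla|\mathcal U|$ and $(|\mathcal U|^2-1)/\varepsilon$ tend to zero in $L^2$. The mismatch $j_b-w-G$ vanishes for $|z|\le2L$. Further out it is $O(|z|^{-2})$ in the variable $z$, apart from the term $(1-\zeta)n\nabla\theta$. Finally $\|\sigma(0)\|_2\le C/L$. Thus $\mathcal E(0)\le C/L$, and so $e(0)\le C/L$.

## Appendix C. Sign of the Melnikov integral

At $a=1$, $\varrho$ increases from $1/\mathrm e$ to $1$. With dots denoting $d/d\varsigma$,

$$\dot\varrho^2=f(1+\ln\varrho),\qquad\ddot\varrho=\frac f\varrho+\frac12\ln\varrho .$$

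Put $Z=f(3-1/\varrho)>0$. The bracket in (18) is

$$\tfrac12(\varrho-1)+f=\tfrac25Z+\tfrac25\big[\ddot\varrho+\tfrac34(\varrho-1)\big].$$

The last bracket integrates to zero against $\cos(\sqrt3\varsigma/2)$. Therefore

$$\tfrac52M(1)=\int_0^\infty Z\cos(\sqrt3\varsigma/2)\,d\varsigma .$$

We split the integral at the time $\varsigma_1$ when $\varrho=2/3$.

*The splitting time.* With $p=\sqrt{1+\ln\varrho}$,

$$\varsigma_1=\int_0^{p_1}k(p)\,dp,\qquad k=\frac{2\varrho}{\sqrt f},\qquad0.771<p_1<0.772 .$$

The function $e^u-1-u$ is decreasing and log-concave for $u<0$. Since $u=\ln\varrho=p^2-1$ is convex in $p$, so is $k$. Direct evaluation gives

$$k(0)<1.22,\qquad k(\tfrac12)<2.01,\qquad k(p_1)<4.97,\qquad k(p_1/2)>1.61 .$$

The midpoint rule bounds $\varsigma_1$ from below, and the trapezoid rule on the nodes $0,\frac12,p_1$ bounds it from above. They give $1.24<\varsigma_1<1.76$. Hence $1.07<\sqrt3\varsigma_1/2<\pi/2$.

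*The first part.* On $[1/\mathrm e,1)$ we have $f\le(1-\varrho)^2$, which makes $f$ log-concave in $\varrho$. So $Z$ is log-concave, and its minimum on $[1/\mathrm e,2/3]$ is at an endpoint. The endpoint values are $(3-\mathrm e)/\mathrm e$ and $\frac32(\ln\frac32-\frac13)$, both above $0.1$. Thus

$$\int_0^{\varsigma_1}Z\cos(\sqrt3\varsigma/2)\,d\varsigma>0.1\cdot\frac2{\sqrt3}\sin1.07>0.1 .$$

*The second part.* Use $f\le(1-\varrho)^2/2\varrho$. The function $(3-1/\varrho)/\sqrt{\varrho(1+\ln\varrho)}$ decreases on $[2/3,1]$. Indeed, the logarithmic derivative of its square with respect to $1/\varrho$ is at least $\frac23-\frac43+1>0$. Its value at $2/3$ is below $2.39$. Hence

$$\int_{\varsigma_1}^\infty Z\,d\varsigma\le\frac{2.39}{\sqrt2}\int_{2/3}^1(1-\varrho)\,d\varrho<0.094 .$$

The first part exceeds the second, so $M(1)>0$.

## References

1. K. Nakamura, D. Babajanov, D. Matrasulov, M. Kobayashi and P. Muruganandam, arXiv:1607.00201 (2016).
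2. T. W. Neely et al., Phys. Rev. Lett. 104, 160401 (2010).
3. R. Navarro et al., Phys. Rev. Lett. 110, 225301 (2013).
4. J. E. Colliander and R. L. Jerrard, Int. Math. Res. Not. 1998, 333.
5. F.-H. Lin and J. X. Xin, Commun. Math. Phys. 200, 249 (1999).
6. M. del Pino, R. Juneman and M. Musso, arXiv:2507.18590.
7. M. Kurzke, J. L. Marzuola and D. Spirn, arXiv:1510.08093.
8. R. L. Jerrard and D. Smets, arXiv:1301.5213.
9. Y. Castin and R. Dum, Phys. Rev. Lett. 77, 5315 (1996).
10. Yu. Kagan, E. L. Surkov and G. V. Shlyapnikov, Phys. Rev. A 54, R1753 (1996).
11. L. P. Pitaevskii and A. Rosch, Phys. Rev. A 55, R853 (1997).
12. X. Perrot and X. Carton, Discrete Contin. Dyn. Syst. B 11, 971 (2009).
13. E. A. Ryzhov and K. V. Koshel, EPL 108, 24002 (2014).
14. R. Carles, Commun. Math. Sci. 9, 937 (2011).
15. L. Lassoued and P. Mironescu, J. Anal. Math. 77, 1 (1999).
16. S. Serfaty, J. Amer. Math. Soc. 30, 713 (2017).
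17. R. L. Jerrard and H. M. Soner, Calc. Var. 14, 151 (2002).
18. R. Alicandro and M. Ponsiglione, J. Funct. Anal. 266, 4890 (2014).
19. R. L. Jerrard and D. Spirn, Indiana Univ. Math. J. 56, 135 (2007).
20. P. Mironescu, C. R. Acad. Sci. Paris I 323, 593 (1996).
21. A. Recati, F. Zambelli and S. Stringari, Phys. Rev. Lett. 86, 377 (2001).
22. J. Guckenheimer and P. Holmes, *Nonlinear Oscillations, Dynamical Systems, and Bifurcations of Vector Fields* (Springer, 1983), sections 4.5 and 5.3.
23. C. Gallo and D. Pelinovsky, arXiv:0911.3913.
24. G. D. Karali and C. Sourdis, arXiv:1205.5997.
25. S. P. Hastings and J. B. McLeod, Arch. Ration. Mech. Anal. 73, 31 (1980).
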